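# The law of best Egyptian underapproximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Graham asked whether the best $n$-term Egyptian underapproximations of almost every real number are eventually produced greedily. Kovač showed that they are not. We determine what happens instead. The sequence recording how many terms must be discarded in passing from $n$ to $n+1$ terms converges, in total variation, to a universal stationary process. It follows that the greedy step is optimal with a universal frequency in $[1/2,1)$, that the largest corrections affect about $\log_2 n$ terms, and that the best underapproximations stabilize to one infinite expansion. We also show that the eventually greedy numbers have Hausdorff dimension one in every interval, and we give an explicit number that is not eventually greedy.

## 1. Introduction

A *tuple* of length $n$ is a list of integers $1\le m_1<\dots<m_n$. Its *partial sums* are $\sum_{i\le j}1/m_i$. Let $S_n$ be the set of all sums $\sum_{i\le n}1/m_i$, with $S_0=\{0\}$. For $x>0$ put
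$$R_n(x)=\max\big(S_n\cap[0,x)\big),\qquad E_n(x)=x-R_n(x).$$
A tuple of length $n$ is *optimal* if its sum is $R_n(x)$. The number $x$ is *eventually greedy* if all sufficiently long initial segments of some infinite increasing sequence are optimal.

### Previous results

Curtiss [2] and Takenouchi [10] proved that the greedy tuples for $x=1$ are always optimal. Erdős and Graham [4, p. 31] raised the question of eventual greediness for rational numbers, for algebraic numbers and for almost all reals; see also Nathanson [9]. The strongest known results are these.

* Kovač [7] proved that the eventually greedy numbers have Lebesgue measure zero. As he points out, the proof exhibits no particular number that is not eventually greedy.
* Kovač and Tang [8] proved that every positive rational is eventually greedy. They also showed that the greedy tuples of the Liouville number $\sum 2^{-n!}$ are uniquely optimal at every length.

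The metric theory of the *greedy* expansion goes back to Erdős, Rényi and Szüsz [5]. For fixed $n$, Chen, Jiang and Wu [1] showed that the sums of at most $n$ unit fractions have Minkowski dimension $1-2^{-n}$. These results do not say how often greediness fails for a typical $x$, how badly it fails, or whether the optimal tuples stabilize at all.

### New results

Let $L_n(x)$ be the least $l$ such that some optimal tuples of lengths $n$ and $n+1$ have the same first $n-l$ entries. If $x$ is eventually greedy, then $L_n(x)=0$ for all large $n$.

**Theorem 1.** *There is a stationary sequence $(\Lambda_n^*)_{n\ge0}$ of nonnegative integer random variables with the following property. If $x$ has any absolutely continuous distribution on $(0,\infty)$, then the law of the entire sequence*
$$\big(L_N(x),L_{N+1}(x),L_{N+2}(x),\dots\big)$$
*converges in total variation to the law of $(\Lambda_n^*)_{n\ge 0}$ as $N\to\infty$. Moreover,*
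$$\mathbb P(\Lambda_0^*=0)\ge\tfrac12,\qquad \mathbb P(\Lambda_0^*>l)\asymp 2^{-l}\quad(l\ge0).$$
*For events $A\in\sigma(\Lambda^*_i:i\le n)$ of positive probability and $B\in\sigma(\Lambda^*_i:i\ge n+\tau)$,*
$$|\mathbb P(B\mid A)-\mathbb P(B)|\ll\tau^{-1/2}.\tag{1.1}$$

The limit process is constructed explicitly in Section 4.

**Corollary 2.**

(a) *For almost every $x$ and every $l$, the set $\{n:L_n(x)=l\}$ has natural density $\pi_l=\mathbb P(\Lambda_0^*=l)$. In particular, the frequency of greedy steps is a universal constant $\pi_0\in[1/2,1)$.*

(b) *Let $\psi:\mathbb N\to[0,\infty)$ be arbitrary. The inequality $L_n(x)>\psi(n)$ holds infinitely often for almost every $x$ if $\sum2^{-\psi(n)}=\infty$, and for almost no $x$ otherwise. In particular, $\limsup L_n(x)/\log_2n=1$ almost everywhere.*

(c) *Almost every $x$ has an expansion $x=\sum1/b_i$ such that, for each $\varepsilon>0$ and all large $n$, some optimal tuple of length $n$ begins with $b_1,\dots,b_{n-\lceil(1+\varepsilon)\log_2n\rceil}$.*

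(d) *For almost every $x$ there is $c(x)\in(0,1)$ such that $E_n(x)=c(x)^{2^n}n^{O(1)}$.*

Kovač's theorem follows from the case $\psi=0$ of (b). Part (c) is a corrected form of the guess of Erdős and Graham, and (b) shows that its logarithm is sharp.

Next we determine the dimension of the exceptional set.

**Theorem 3.** *The eventually greedy numbers have Hausdorff dimension one in every open subinterval of $(0,\infty)$. The numbers whose greedy tuple is uniquely optimal at every length also have Hausdorff dimension one.*

**Theorem 4.** *The number $\sum_{k\ge1}7\cdot10^{-k!}$ is not eventually greedy.*

We do not settle the question of Erdős and Graham for algebraic irrationals.

**Method.** The main difficulty is that optimality involves all of $S_n$. We first reduce to $e^{n^5}$ competitors (Section 2). We then prove joint equidistribution of their fractional parts and reduce further to $n^{23}$ competitors (Section 3). These are few enough to be coupled, for all time, to a branching process with independent randomness (Sections 4 and 5).

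## 2. A first reduction

Every sequence of tuples of length $n$ has a subsequence along which each entry is constant or strictly increasing. Hence $S_n$ contains no infinite strictly increasing sequence, and its accumulation points lie in $S_0\cup\dots\cup S_{n-1}$. In particular $R_n$ exists. Clearly $E_{n+1}<E_n$.

Write $T_n=1/E_n$. For $\sigma<x$ put
$$t_\sigma=\frac1{x-\sigma},\qquad u_\sigma=\lfloor t_\sigma\rfloor+1-t_\sigma\in(0,1].$$
The *children* of $\sigma$ are the numbers $\sigma[a]=\sigma+1/(\lfloor t_\sigma\rfloor+1+a)$, for $a=0,1,2,\dots$. They are exactly the numbers $\sigma+1/m<x$, and
$$t_{\sigma[a]}=t_\sigma+\frac{t_\sigma^2}{a+u_\sigma}.\tag{2.1}$$

Suppose a tuple of length $n$ has positive remainders $r_j=x-\sum_{i\le j}1/m_i$. Since $r_j-r_n\le n/m_{j+1}$,
$$r_n\le r_{n-1}/2\quad\Longrightarrow\quad m_{j+1}\le 2n/r_j\quad(0\le j<n).\tag{2.2}$$

For $\sigma\in S_n\cap[0,x)$, define its *deficit* to be $\log(T_n/t_\sigma)\ge0$ and its *rank* to be $\#(S_n\cap[\sigma,x))$. For a fixed integer $K\ge1$, let $\mathcal C_n(K)$ be the set of such $\sigma$ with deficit at most $Kn^3$.

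Fix $x$. The greedy algorithm eventually at least squares the reciprocal remainder at each step, so $T_n\ge\exp(c2^n)$ for some $c>0$ and all large $n$. One of the first $n+1$ children of $R_n$ uses a new denominator, so $T_{n+1}\ge T_n^2/(n+1)$. Thus, for large $n$, every $\sigma\in\mathcal C_n(K)$ has $t_\sigma>4nT_{n-1}$. Consequently (2.2) applies to every tuple of length $n$ representing $\sigma$, and
$$m_n<t_\sigma/2.\tag{2.3}$$
In particular all children of $\sigma$ lie in $S_{n+1}$. Taking $\sigma=R_n$, we obtain, for large $n$,
$$T_n\ge\exp(c2^n),\qquad T_{n+1}\ge T_n^2.\tag{2.4}$$

**Lemma 5.** *For almost every $x$, each $K$ and all large $n$, the following hold, with constants depending on $x$ and $K$.*

(a) *$\log T_{n+1}=2\log T_n+O(n^2)$.*

(b) *If a tuple of length $n$ represents an element of $\mathcal C_n(K)$, the deficits $d_j$ of its partial sums satisfy $\sum_{j<n}d_j\le d_n+O(n^2)$. In particular, every element of $\mathcal C_{n+1}(K)$ is a child of an element of $\mathcal C_n(K+1)$.*

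(c) *$\#\mathcal C_n(K)\le e^{n^5}$, and its elements have denominators at most $e^{n^2}T_n$.*

(d) *The $n$th partial sum of every optimal tuple of length at least $n$ has deficit $O(n^2)$.*

*Proof.* Let $\omega(m)=1/(m\log^2(3m))$. Summing over finite sets $A\subset\mathbb N$ gives $\sum_A\prod_{m\in A}\omega(m)=\prod_m(1+\omega(m))<\infty$. By Borel–Cantelli, almost every $x$ satisfies
$$\Big|x-\sum_{m\in A}\frac1m\Big|\gg\prod_{m\in A}\omega(m)\quad\text{for all finite }A.$$
Put $Y_j=\log T_j$ and $\Sigma_n=Y_0+\dots+Y_n$. For a tuple as in (b), this inequality and (2.2) give
$$Y_n-d_n\le\Sigma_{n-1}-\sum_{j<n}d_j+O(n\log Y_{n-1}).\tag{2.5}$$
Apply this to an optimal tuple. Since $\Sigma_{n-1}\gg2^n$, we get
$$\Sigma_n\le2\Sigma_{n-1}+O(n\log\Sigma_{n-1})=2\Sigma_{n-1}\big(1+O(n^22^{-n})\big).$$
Hence $\Sigma_n\ll2^n$, the error in (2.5) is $O(n^2)$, and $Y_n-\Sigma_{n-1}\le O(n^2)$. The increments of the sequence $Y_n-\Sigma_{n-1}$ are $Y_{n+1}-2Y_n$, which are eventually nonnegative. So this sequence is bounded below. This proves (a), and (b) follows from (2.5).

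For (c), we have $\prod m_j\le(2n)^ne^{\Sigma_{n-1}}\le e^{n^2}T_n$. Also
$$0<m_{j+1}-\frac1{r_j}=\frac{m_{j+1}r_{j+1}}{r_j}\le 2n\,e^{d_{j+1}}\frac{T_j^2}{T_{j+1}}\le e^{O(n^3)}.$$
Each entry thus has $e^{O(n^3)}$ possible values given its predecessors, which proves the counting bound.

For (d), put $s_j=d_0+\dots+d_j$. By (b), $2s_{j-1}\le s_j+Cj^2$ whenever $j$ is large and $d_j\le j^3$. At the full length $j$ of an optimal tuple we have $d_j=0$, so $s_j\le Cj^2$. Downward induction gives $s_j\le2Cj^2$ for all $j$ above a threshold independent of the tuple. ∎

## 3. Polynomially many competitors

In Sections 3 and 5, $x$ is uniform on a fixed closed dyadic interval $J\subset(0,\infty)$. Put $\epsilon_n=e^{-n^3}$. For irrational $x$, let $I_n(x)$ be the largest closed dyadic interval $I\subset J$ containing $x$ such that
$$|I|\le\epsilon_n\inf_I E_n.$$
We call it the *atom* of level $n$. The atoms of each level partition the irrationals of $J$, and $I_{n+1}(x)\subset I_n(x)$. On an atom, $R_n$ is constant and each $t_\sigma$ with $\sigma\le R_n$ varies by a factor at most $1+\epsilon_n$.

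For almost every $x$ and all large $n$,
$$|I_n(x)|\ge\epsilon_nE_n(x)/4.\tag{3.1}$$
Indeed, this holds for large $n$ if $R_n$ is constant on $[x,x+\epsilon_nE_n(x)]$. That condition fails only in the last $\epsilon_n$-fraction of an interval of constancy of $R_n$, hence on a subset of $J$ of measure $O(\epsilon_n)$.

The *weight* $w_\sigma$ of $\sigma\in S_n\cap[0,x)$ is $t_\sigma/T_n$ evaluated at the left endpoint of $I_n(x)$. From now on we define $\mathcal C_n(K)$ by the condition $w_\sigma\ge e^{-Kn^3}$, so that it depends only on the atom. Deficits change by $O(\epsilon_n)$, which does not affect Section 2.

**Convention.** After proving a statement for almost every $x$ and all large $n$, we discard a set of arbitrarily small measure. This makes the constants and thresholds uniform on the remaining set $X\subset J$, for each value of the integer parameters. An atom is *good* if it meets $X$.

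In the next two proofs, $I$ is a good atom of level $n$ and $E=\min_I E_n$. Thus $|I|\asymp\epsilon_nE$ and $E\le\exp(-c2^n)$. The letter $B$ denotes a quantity $e^{O(n^3)}$ that may change from line to line.

**Lemma 6.** *For almost every $x$, each $K$ and all large $n$, distinct elements of $\mathcal C_n(K)$ differ by at least $e^{-n^6}E_n$.*

*Proof.* Put $\delta=e^{-n^6}$. Suppose the assertion fails at level $n+1$ for some $x\in I\cap X$. By Lemma 5(b) there are $\sigma,\sigma'\in\mathcal C_n(K+1)$ and positive integers $m,m'$ with
$$0<x-\sigma-1/m\le BE^2,\qquad 0<|\sigma+1/m-\sigma'-1/m'|\le\delta E^2.$$
Then $m,m'\le2/E$, so $\sigma\ne\sigma'$. Fix this pair and put $\beta=\sigma-\sigma'$. Lemma 5(c) gives $E^2/B\le|\beta|\le BE$.

The function $f(m)=m/(1+\beta m)$ satisfies $\|f(m)\|\ll\delta$, where $\|\cdot\|$ is the distance to the nearest integer. Since $\sigma+1/m$ is within $|I|$ of $I$, the integer $m$ lies in a fixed real interval of length $O(1/E)$. On that interval, each of $m$ and $f(m)$ is constant up to a factor $2$ and lies in $[1/(BE),2/E]$.

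If $|g'|\asymp\gamma$ on such an interval, then $g$ comes close to $O(\gamma/E+1)$ integers. Therefore
$$\#\{m:\|g(m)\|\ll\delta\}\ll(\gamma/E+1)(\delta/\gamma+1).\tag{3.2}$$

If $|\beta|\le\delta^{1/2}E$, take $g(m)=f(m)-m$. Then $\gamma\asymp|\beta|m$, so $E/B\le\gamma\ll\delta^{1/2}$. By (3.2) there are at most $B\delta^{1/2}/E$ solutions.

Suppose $|\beta|>\delta^{1/2}E$. All but $O(\delta^{1/4}/E)$ solutions $m$ are followed by another solution $m+h$ with $1\le h\le\delta^{-1/4}$. For each $h$ take $g(m)=f(m+h)-f(m)$. Since $f''=-2\beta(f/m)^3$, we have $\delta^{1/2}E/B\le\gamma\le B\delta^{-1/4}E$. By (3.2) each $h$ contributes at most $B\delta^{1/2}/E$ solutions.

In both cases there are at most $B\delta^{1/4}/E$ values of $m$, and each accounts for a set of $x$ of measure at most $BE^2$. Summing over $\sigma,\sigma'$, the exceptional subset of $I\cap X$ has measure at most $e^{2n^5}B\delta^{1/4}E\le e^{-n}|I|$. Now sum over atoms and apply Borel–Cantelli. ∎

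The *discrepancy* of a probability measure on $[0,1]^k$ is the supremum of its deviation from Lebesgue measure over axis-parallel boxes.

**Lemma 7.** *Fix positive integers $K,A$. Let $n$ be large, let $I$ be a good atom of level $n$, and let $\sigma_1,\dots,\sigma_k\in\mathcal C_n(K)$ be distinct, with $k\le n^A$. For $x$ uniform on $I$, the law of $(u_{\sigma_1},\dots,u_{\sigma_k})$ has discrepancy at most $e^{-n^A}$.*

*Proof.* Let $h\in\mathbb Z^k$ be nonzero, say $h_1\ne0$, and put $g(x)=\sum h_i/(x-\sigma_i)$. Then
$$g'(x)=-\frac{P(x)}{\prod_i(x-\sigma_i)^2},\qquad\deg P\le2k-2.$$
By Lemma 6, $|P(\sigma_1)|=|h_1|\prod_{i>1}(\sigma_1-\sigma_i)^2\ge(e^{-n^6}E)^{2k-2}$.

Put $\tau=e^{-n^{2A+4}}$, and remove from $I$ the points within $\tau E$ of a complex zero of $P$. Every remaining $x$ satisfies $|x-\sigma_i|\le BE$, and so $|\sigma_1-\zeta|\le(1+B/\tau)|x-\zeta|$ for each zero $\zeta$. Thus $|P(x)|\ge|P(\sigma_1)|(1+B/\tau)^{-2k}$, and
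$$|g'(x)|\ge E^{-2}e^{-n^{O(1)}}\ge E^{-3/2}.$$
The remaining set splits into $O(k)$ intervals on which $g'$ is monotone. Integration by parts on each of them gives
$$\frac1{|I|}\Big|\int_Ie^{2\pi ig(x)}dx\Big|\ll k(\tau+E^{1/2})/\epsilon_n.$$
This bounds every nontrivial Fourier coefficient of the law in question.

By the Erdős–Turán–Koksma inequality [3], the discrepancy of a probability measure $\lambda$ is at most
$$C^k\Big(H^{-1}+\sum_{0<\|h\|_\infty\le H}|\widehat\lambda(h)|\Big)$$
for every integer $H\ge1$, with $C$ absolute. Take $H=\lceil e^{n^{A+1}}\rceil$. ∎

**Lemma 8.** *For almost every $x$ and all large $n$, the $n$th partial sum of every optimal tuple of length at least $n$ has rank at most $k_n:=n^{23}$.*

*Proof. Step 1.* We show that, for almost every $x$ and all large $n$,
$$\#\{\sigma\in\mathcal C_n(1):w_\sigma\ge1/y\}\le n^8y\qquad(y\ge1).\tag{3.3}$$
Work on a good atom of level $n$. For $\sigma\in\mathcal C_n(2)$ put
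$$Z=\sum_{\sigma\in\mathcal C_n(2)} w_\sigma^2,\qquad p_\sigma=w_\sigma^2/Z,\qquad\xi_{\sigma,a}=(a+u_\sigma)/p_\sigma.$$
Let $\mathcal N(y)$ count the pairs with $\xi_{\sigma,a}\le y$. Lemmas 5(c) and 7, with $A=6$, give $\mathbb E\mathcal N(y)=y+o(1)$ uniformly in $y$. By Markov's inequality, outside probability $O(n^{-2})$,
$$\mathcal N(2^i)\le n^52^i\qquad(0\le i\le3n^3).$$

Also $\mathcal N(n^2)\ge1$ outside probability $O(n^{-2})$. This is certain if some $p_\sigma\ge n^{-2}$. Otherwise $\mathcal N(n^2)=\sum_\sigma\mathbf 1_{u_\sigma\le n^2p_\sigma}$. Lemma 7 for pairs bounds its variance by $n^2+o(1)$, and Chebyshev's inequality applies.

For $x\in X$ outside these exceptional events, (2.1) gives $T_{n+1}\gg ZT_n^2/n^2$. Every element of $\mathcal C_{n+1}(1)$ is a child $\sigma[a]$ with $\sigma\in\mathcal C_n(2)$ and $t_{\sigma[a]}\ge2T_n$. Hence $t_{\sigma[a]}\asymp ZT_n^2/\xi_{\sigma,a}$. If its weight is at least $1/y$, then $\xi_{\sigma,a}\ll n^2y$. We may assume $y\le e^{(n+1)^3}$, so there are $O(n^7y)$ such elements. Borel–Cantelli proves (3.3).

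*Step 2.* Let $\mathcal D_n=\{\sigma\in\mathcal C_n(1):w_\sigma<n^{-15}\}$. For $j\ge n$, let $\mathcal D_{j+1}$ consist of the children of elements of $\mathcal D_j$ that lie in $\mathcal C_{j+1}(1)$. The quantity $M_j=\sum_{\sigma\in\mathcal D_j}w_\sigma^2$ depends only on the atom of level $j$. A dyadic decomposition using (3.3) gives $M_n\le n^{-6}$ on $X$.

Consider a good atom of level $j$ with $M_j\le j^{-6}$. For $x\in X$, (2.1) and (2.4) show that a child in $\mathcal C_{j+1}(1)$ has weight at most $3w_\sigma^2/(a+u_\sigma)$. Put $c_\sigma=3(j+1)^3w_\sigma^2\le1$. If $M_{j+1}>(j+1)^{-6}$, then
$$\sum_{\sigma\in\mathcal D_j}\sum_{a\ge0}\min\Big(1,\frac{c_\sigma^2}{(a+u_\sigma)^2}\Big)\ge1.$$
The inner sum is a monotone function of $u_\sigma$, bounded by $3$, with integral $2c_\sigma$. By Lemma 7 the double sum has expectation $O(j^{-3})$.

Thus $M_j\le j^{-6}$ for all $j\ge n$, except on a subset of $X$ of measure $O(n^{-2})$. This is summable in $n$. When $M_j<1$ we have $R_j\notin\mathcal D_j$. By Lemma 5(d), the partial sums of an optimal tuple stay in the sets $\mathcal C_j(1)$, so its $n$th partial sum is not in $\mathcal D_n$. Its weight is therefore at least $n^{-15}$, and (3.3) bounds its rank. ∎

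## 4. The branching model

We drop the lower-order term in (2.1) and make the fractional parts independent. Start with a nonempty countable family of nodes $\nu$ having values $v_\nu>0$ and $\sum v_\nu^2<\infty$. Each node $\nu$ has children $\nu a$, for $a\ge0$, with values
$$v_{\nu a}=\frac{v_\nu^2}{a+U_\nu},$$
where the $U_\nu$ are independent and uniform on $(0,1)$.

Let $V_n$ be the largest value in generation $n$, and let $Z_n$ be the sum of the squared values. Note that $V_{n+1}\ge V_n^2$. For $n\ge1$ the maximum is almost surely attained at a unique node, the *leader*. Let $\Lambda_n$ be the least $l$ such that the leaders of generations $n$ and $n+1$ have the same ancestor in generation $n-l$, or $\infty$ if there is none. A node counts as its own ancestor.

All constants in this section are independent of the initial family.

Condition on generation $n$. Put $p_\nu=v_\nu^2/Z_n$, and give the children the *positions*
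$$\xi_{\nu a}=Z_n/v_{\nu a}=(a+U_\nu)/p_\nu.$$
Since $\sum p_\nu=1$, every measurable $f\ge0$ satisfies
$$\mathbb E\sum f(\xi)=\int_0^\infty f(y)\,dy.\tag{4.1}$$

**Lemma 9.** *Conditionally on generation $n$:*

(a) *$\mathbb P(\min\xi>y)\le e^{-y}$ and $\mathbb P(\sum\xi^{-2}>z^2)\le2/z$.*

(b) *$\mathbb E[Z_{n+1}/V_{n+1}^2]\le2$.*

(c) *$\mathbb P(Z_{n+1}/V_{n+1}^2\le1+\kappa)\ge\sqrt\kappa/10$ for $0<\kappa\le1$.*

*Unconditionally, $\mathbb P(\Lambda_n=0)\ge1/2$ for $n\ge1$.*

*Proof.* We have $F(y):=\mathbb P(\min\xi>y)=\prod(1-p_\nu y)_+\le e^{-y}$. The rest of (a) follows from (4.1) with $f(y)=\min(1,(zy)^{-2})$. In particular every $Z_n$ is almost surely finite.

For (b), write $s_\nu=p_\nu y$ and integrate over $0<y<1/\max p_\nu$. The probability that the minimum lies in $dy$ and belongs to a child of $\nu$ is
$$F(y)\frac{p_\nu}{1-s_\nu}\,dy.\tag{4.2}$$
Given this event, each other $U_\mu$ is uniform on $(s_\mu,1)$. In $Z_{n+1}/V_{n+1}^2=\sum(y/\xi)^2$, the leader contributes $1$ and its siblings contribute at most $2s_\nu^2$. The children of $\mu\ne\nu$ contribute on average
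$$s_\mu^2\sum_{a\ge0}\frac1{(a+s_\mu)(a+1)}\le s_\mu+s_\mu^2.$$
With $g(y)=\sum_\mu(s_\mu+s_\mu^2)$, integration by parts gives
$$\mathbb E\frac{Z_{n+1}}{V_{n+1}^2}-1\le\int(-F')g-\int F\sum_\nu p_\nu s_\nu=\int F\sum_\nu p_\nu(1+s_\nu)\le\int(-F')=1.$$

For (c), put $\eta=\sqrt\kappa/5$. For each $\nu$ consider the event that $U_\nu\le\eta p_\nu$ and the children of the other nodes have $\sum\xi^{-2}\le16$. By (a) and independence, it has probability at least $\eta p_\nu/2$. These events are disjoint because $\eta<1/4$. On each of them $Z_{n+1}/V_{n+1}^2\le1+18\eta^2\le1+\kappa$.

Finally, by (4.2), the node $\nu$ is the parent of the next leader with probability $p_\nu\int F/(1-s_\nu)$. These integrals have $p$-weighted average $1$, and the largest belongs to the current leader. So $\mathbb P(\Lambda_n=0)\ge\mathbb E[V_n^2/Z_n]\ge1/2$, by (b) and Jensen's inequality. ∎

Let $V_{\nu,l}$ be the largest value among the descendants of $\nu$ at depth $l$. Define
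$$W_\nu^{(l)}=2^{-l}\log V_{\nu,l}-\log v_\nu,\qquad D_\nu^{(l)}=2^{l+1}\big(W_\nu^{(l+1)}-W_\nu^{(l)}\big)\ge0,$$
and let $W_\nu=\lim_l W_\nu^{(l)}\ge0$. These variables depend only on the $U$'s in the subtree rooted at $\nu$. The discounted quantity $W$ is a random counterpart of the Bellman function of [8].

If $\nu$ is an ancestor of a leader, then within the generation of $\nu$,
$$\xi_\nu\le e^{W_\nu}\min\xi.\tag{4.3}$$

**Lemma 10.** *Uniformly in $l$, $\ \mathbb E[(1+D^{(l)})e^{7W/4}]\ll1$.*

*Proof.* Start from one node of value $1$, and put $G_i=\sqrt{Z_{i+1}}/Z_i$. By Lemma 9(a), the conditional expectation of $G_i^\alpha$ given the past is at most $2^\alpha/(1-\alpha)$ for $0<\alpha<1$. Since $e^{W^{(l)}}\le\prod_{i<l}G_i^{2^{-i-1}}$, for $0<\theta<2$ we get
$$\mathbb Ee^{\theta W}\le2^\theta\prod_{i\ge0}(1-\theta2^{-i-1})^{-1}<\infty.$$
Also $e^{D^{(l)}}=(Z_l/V_l^2)/\min\xi$. By Lemma 9(b) and (4.1), $\mathbb P(D^{(l)}>z)\le3e^{-z/2}$. Apply Hölder's inequality. ∎

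Call generation $j\ge1$ a *cut* if every node $\nu$ of generation $j+1$ that is not a child of the leader satisfies $v_\nu e^{W_\nu}\le V_j^2/2$. In that case, every node of a generation $n>j$ not descended from that leader has
$$v\le(V_j^2/2)^{2^{n-j-1}}\le2^{-2^{n-j-1}}V_{n-1}^2.\tag{4.4}$$
In particular, all later leaders descend from the leader at the cut.

**Lemma 11.** *There is a cut in $[1,\tau]$ with probability $1-O(\tau^{-1/2})$. The law of $(\Lambda_{\tau+i})_{i\ge0}$ is within $O(\tau^{-1/2})$, in total variation, of a stationary law that is independent of the initial family and satisfies (1.1).*

*Proof.* Given generation $j$, the probability that it is not a cut is at most
$$\sum_{\mu\ne\text{leader}}\sum_{a\ge0}\mathbb P\big(a+U_\mu\le2e^{W_{\mu a}}v_\mu^2/V_j^2\big)=2\,\mathbb Ee^W\,(Z_j/V_j^2-1).$$

Run two independent copies from arbitrary initial families. Stop at the first $j\ge1$ at which both have $Z_j/V_j^2\le1+\kappa$. By Lemma 9(c), $\mathbb P(j>\tau)\le(1-\kappa/100)^\tau$. From then on, use the same $U$'s in the subtrees of the two leaders. Outside probability $O(\kappa)$, generation $j$ is a cut for both copies, and their sequences $(\Lambda_n)_{n\ge j}$ coincide. Take $\kappa=\tau^{-1/2}$.

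Now use generation $s$ of a process as one of the initial families. After a cut, $\Lambda_n$ does not depend on the ancestry before the cut. Hence the law of $(\Lambda_{s+\tau+i})_i$, conditionally on generations $0,\dots,s$, is within $O(\tau^{-1/2})$ of the law of $(\Lambda_{\tau+i})_i$. These laws therefore form a Cauchy sequence in total variation. The limit is shift invariant and independent of the initial family. The conditional estimate passes to the limit and gives (1.1). ∎

This limit defines $(\Lambda_n^*)$.

**Lemma 12.** *For $n\ge l+3$, $\ \mathbb P(\Lambda_n>l)\asymp2^{-l}$.*

*Proof.* Put $j=n-l$ and condition on generation $j-1$.

*Upper bound.* If $\Lambda_n>l$, the leaders of generations $n$ and $n+1$ have distinct ancestors $\nu$ and $\nu'$ in generation $j$. Both satisfy (4.3), and
$$W_{\nu'}^{(l)}-W_\nu^{(l)}\le\log(\xi_{\nu'}/\xi_\nu)\le W_{\nu'}^{(l+1)}-W_\nu^{(l)}.\tag{4.5}$$
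This interval is determined by the two subtrees and has length $d=2^{-l-1}D_{\nu'}^{(l)}$.

For a fixed pair $\nu,\nu'$, let $\xi^*$ be the value of $\min\xi$ when the $U$'s of their parents are replaced by $1$. Then $\xi^*\ge\min\xi$, and $\xi^*$ is independent of those $U$'s and of the two subtrees. Also $\mathbb P(\xi^*>y)\le e^{2-y}$, because $\xi^*>y$ forces $p_\mu y<1$ for each of the parents $\mu$.

Suppose first that the parents $\mu,\mu'$ are different. Summed over their children, the pair $(\xi_\nu,\xi_{\nu'})$ has constant intensity $p_\mu p_{\mu'}$ on $(0,\infty)^2$. Conditions (4.3) and (4.5) confine it to a region of area at most $d(\xi^*)^2e^{W_\nu+W_{\nu'}}$. By Lemma 10, the contribution is $O(2^{-l}p_\mu p_{\mu'})$. The sum over $\mu,\mu'$ is $O(2^{-l})$.

Now suppose $\{\nu,\nu'\}=\{\mu a,\mu b\}$ with $a<b$. The derivative of $\log((b+U)/(a+U))$ has absolute value at least $(b-a)/((a+1)(b+1))$. Given the subtrees, (4.5) therefore has probability at most $d(a+1)(b+1)/(b-a)$. Moreover, $\min\xi\le\xi_{\mu0}$ and (4.3) imply
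$$e^{W_{\mu a}}\ge a+1,\qquad e^{W_{\mu b}}\ge b/(p_\mu\xi^*).$$
By Lemma 10, these pairs contribute
$$\ll2^{-l}\sum_\mu p_\mu^{7/4}\sum_{0\le a<b}\frac{(a+1)^{-3/4}b^{-3/4}}{b-a}\ll2^{-l}.$$
The inner series converges because $b^{-3/4}\le(a+1)^{-1/2}(b-a)^{-1/4}$.

*Lower bound.* We treat $l\ge1$ and $n\ge l+2$. The case $l=0$ then follows by monotonicity.

By Lemma 9(b), $Z_{j-1}/V_{j-1}^2\le4$ with probability at least $1/2$. Assume this, and rescale so that the leader $\mu$ of generation $j-1$ has value $1$. By Lemma 10 and union bounds, for a large absolute constant $K$ the following hold together with probability at least $1/2$:

* every child $\nu$ of a node other than $\mu$ has $\log v_\nu+W_\nu\le K$;
* $W_{\mu a}\le K+\log a$ for all $a\ge2$;
* $W_{\mu0}\le K$ and $D_{\mu0}^{(l)}\le K$.

Independently, we have $D_{\mu1}^{(0)}\ge2K+2$ and $D_{\mu1}^{(l)}\ge K+1$ with probability at least $e^{-3K-3}$. Indeed $D^{(i)}\ge\log(1/U)$, where $U$ belongs to the largest node at depth $i$ of the subtree. For a large absolute constant $K'$, we also have $W_{\mu1}\le K'$ with at least half this probability.

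None of these events involves $U_\mu$. On their intersection, the differences $H_i=W_{\mu1}^{(i)}-W_{\mu0}^{(i)}$ satisfy
$$1\le H_l<H_{l+1}\le K',\qquad H_{l+1}-H_l\ge2^{-l-1}.$$
Since $\log v_{\mu1}+W_{\mu1}^{(l)}\ge K+1-\log2>K$, the leaders of generations $n$ and $n+1$ descend from $\mu0$ or $\mu1$. If $\log(1+1/U_\mu)\in(H_l,H_{l+1})$, the first descends from $\mu0$ and the second from $\mu1$. This has probability $\gg2^{-l}$, because the density of $\log(1+1/U_\mu)$ is bounded below on $[1,K']$. ∎

Lemmas 9, 11 and 12 establish all the stated properties of $(\Lambda_n^*)$.

## 5. The coupling

### Proof of Theorem 1

Finite mixtures of uniform laws on dyadic intervals are dense, in total variation, among absolutely continuous laws. So we may use the setting of Section 3, with all its conclusions uniform on $X$. Let $N$ be large.

**Construction.** Start the model at generation $N$. Its initial nodes are the $k_N$ largest elements $\sigma$ of $S_N\cap[0,x)$, with values $w_\sigma$. Attach a rational $\sigma_\nu$ to every node by the rule $\sigma_{\nu a}=\sigma_\nu[a]$.

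All initial nodes are *active*. The *candidates* of generation $n+1$ are the nodes $\nu a$ with $\nu$ active and $a<k_{n+1}$. The $k_{n+1}$ candidates with largest values are active. Equivalently, these are the $k_{n+1}$ largest children of active nodes.

Call generation $n$ *valid* if $I_n(x)$ is good and the $\sigma_\nu$, for $\nu$ active, are distinct elements of $\mathcal C_n(1)$ that are constant on the interior of $I_n(x)$.

We choose the $U$'s of generation $n$ as functions of $I_{n+1}(x)$ and of auxiliary randomness independent of $x$. Conditionally on $I_n(x)$ and the earlier $U$'s, the point $x$ is then still uniform on $I_n(x)$.

Suppose generation $n$ is valid, and let $\nu$ be active. By (2.3), the jumps of $u_{\sigma_\nu}$ in $I_n(x)$ occur at points of $S_{n+1}$. So there is no jump in the interior of an atom of level $n+1$. Such an atom has length $O(\epsilon_nE_n^2)$, and hence $u_{\sigma_\nu}$ varies by $O(\epsilon_n)$ on its interior.

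Divide $(0,1]^{k_n}$ into cubes of side $2^{-n^2}$. Let $Q$ be the cube containing the vector $(u_{\sigma_\nu})_{\nu\text{ active}}$ evaluated at the midpoint of $I_{n+1}(x)$. By Lemma 7 with $A=26$, the conditional law of $Q$ differs from uniform, in total variation, by
$$O\big(k_n2^{n^2}\epsilon_n+2^{n^{25}}e^{-n^{26}}\big)=O(e^{-n}).$$
We can therefore choose $(U_\nu)_{\nu\text{ active}}$ to be exactly uniform and to lie in $Q$ outside probability $O(e^{-n})$. When it does,
$$|U_\nu-u_{\sigma_\nu}|\ll2^{-n^2}.\tag{5.1}$$
All other $U$'s, including those in invalid generations, are chosen independently. Conditionally on its initial family, the resulting process has exactly the law of Section 4.

**A likely event.** With probability $1-o(1)$ as $N\to\infty$, (5.1) holds in every valid generation and the following three statements hold.

1. For every $n>N$, the ancestors of leaders in generation $n$ are among its $k_n$ largest nodes.
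2. For every $n\ge N$, the active nodes of generation $n$ have $U_\nu\ge n^{-25}$. The logarithms of the values of distinct candidates of generation $n+1$ differ by at least $e^{-n}$.
3. Every interval $(2^iN,2^{i+1}N]$, for $i\ge0$, contains a cut.

For statement 1, (4.1) shows that at most $k_n$ nodes have $\xi\le\sqrt{k_n}$, outside probability $k_n^{-1/2}$. Also $\min\xi\le n$ outside probability $e^{-n}$. The expected number of nodes with $\sqrt{k_n}<\xi\le ne^W$ is
$$\mathbb E(ne^W-\sqrt{k_n})_+\ll n^{7/4}k_n^{-3/8}.$$
These bounds are summable, so (4.3) proves the statement.

In statement 2, the first condition fails with probability at most $n^{-2}$. Sibling candidates satisfy the second condition automatically. Each other pair violates it with probability $O(k_{n+1}e^{-n})$, and there are polynomially many pairs. Statement 3 follows from Lemma 11.

Assume from now on that this event occurs and that $x\in X$. By statement 1, all leaders are active. Comparing with the first $k_{n+1}$ children of the leader, we see that active nodes of generation $n+1$ have
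$$v\ge V_n^2/k_{n+1}.\tag{5.2}$$

**Claim.** *For every $n\ge N$, generation $n$ is valid and its leader carries $R_n$. For every optimal tuple of length at least $n$, the partial sums of orders $N,\dots,n$ are the rationals on the ancestral line of an active node.*

For $n=N$, comparison with the first $k_N$ children of $R_{N-1}$ shows that every initial node has $t_\sigma\ge T_{N-1}^2/k_N$. Lemmas 5(a) and 8 give the claim.

Assume the claim through generation $n$. Put $e_\nu=\log(t_{\sigma_\nu}/v_\nu)$. If $\nu a$ is a candidate whose parent is in generation $j\le n$, then (2.1), (5.1) and statement 2 give
$$e_{\nu a}=2e_\nu+O(2^{-j^2/2}).\tag{5.3}$$
If $n<4N$, iterate this from generation $N$, where the $e_\nu$ differ by $O(\epsilon_N)$. If $n\ge4N$, there is a cut in $(n/8,n/2]$. By (4.4) and (5.2), all active nodes of generation $n$ descend from the leader at that cut, and we iterate from there.

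In both cases, the $e_\nu$ of the active nodes of generation $n$ differ by $O(2^{n-n^2/128})$. Since the leader carries $R_n$, one more use of (5.3) shows that every candidate $\nu$ of generation $n+1$ satisfies
$$\frac{t_{\sigma_\nu}}{T_n^2}=\big(1+O(e^{-2n})\big)\frac{v_\nu}{V_n^2}.\tag{5.4}$$
By statement 2, the map $\nu\mapsto\sigma_\nu$ from candidates to $S_{n+1}$ is injective and order preserving. By (5.2), (5.4) and Lemma 5(a), it sends active nodes into $\mathcal C_{n+1}(1)$. These rationals are constant on the interior of $I_{n+1}(x)$, by the observation about jumps. So generation $n+1$ is valid.

The $(n+1)$st partial sum of an optimal tuple is $\sigma_{\nu a}$ for an active node $\nu$. Its rank is at most $k_{n+1}$, by Lemma 8. Hence $a<k_{n+1}$, and $\nu a$ is among the $k_{n+1}$ largest candidates. Thus it is active. Applying this to an optimal tuple of length $n+1$ shows that the leader carries $R_{n+1}$. The claim is proved.

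**Conclusion.** Let $n\ge2N$. By statement 3, $j=n-\Lambda_n\ge N$. By the claim, optimal tuples of lengths $n$ and $n+1$ have equal partial sums of order $j$, and unequal partial sums of orders $j+1,\dots,n$. By (2.3), we may use the same representation of the $j$th partial sum in both tuples. Therefore
$$L_n(x)=\Lambda_n\qquad\text{for all }n\ge2N.$$
By Lemma 11, the law of $(L_{2N+i})_{i\ge0}$ is within $\mathbb P(x\notin X)+o(1)$ of the stationary law. Shifting does not increase this distance, and $\mathbb P(x\notin X)$ can be made arbitrarily small. ∎

### Proof of Corollary 2

By Theorem 1, every event that is unaffected by changing finitely many coordinates has the same probability for $(L_n)$ as for $(\Lambda_n^*)$. By (1.1), the latter process is ergodic and has trivial tail. The ergodic theorem gives (a).

For (b), put $A_n=\{\Lambda_n^*>\psi(n)\}$, so that $\mathbb P(A_n)\asymp2^{-\psi(n)}$. The convergent case is Borel–Cantelli. For the converse we use a standard argument for uniformly mixing sequences.

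Suppose the $A_n$ do not almost surely occur infinitely often. By tail triviality, almost surely only finitely many occur. By (1.1) there is then $\tau$ such that $\mathbb P(\bigcup_{i\ge n+\tau}A_i\mid A_n)\le1/2$ for all $n$. At most $\tau$ of the events $A_n\setminus\bigcup_{i\ge n+\tau}A_i$ can occur together. Hence $\sum\mathbb P(A_n)\le2\tau$, which proves (b).

The coupling also shows that for almost every $x$ there is $N$ with two further properties. For each $n\ge N$, all optimal tuples of length $n$ have the same partial sums of orders $N,\dots,n$. Moreover, by (2.4), (5.4) and statement 2,
$$T_n^2\le T_{n+1}\le2n^{25}T_n^2.$$
Thus $2^{-n}\log T_n$ increases to a finite positive limit, with error $O(2^{-n}\log n)$. This is (d).

Finally, put $j_n=n-\lceil(1+\varepsilon)\log_2n\rceil$. For large $n$ this sequence is nondecreasing, and $L_n\le n-j_n$ by (b). So the partial sums of orders $N,\dots,j_n$ are the same for all optimal tuples of length at least $n$. These stabilized sums converge to $x$ by Lemma 5(d). Together with a representation of the $N$th one, they define the expansion in (c). ∎

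## 6. Proof of Theorem 3

Fix a rational $\rho\ge0$, and let $h$ be least with $\rho\in S_h$. By the description of accumulation points in Section 2, there is $c>0$ such that no element of $S_0\cup\dots\cup S_h$ other than $\rho$ is within $c$ of $\rho$. Constants below may depend on $\rho$.

For a large integer $K$ put
$$\theta_n=K(n+10)^2,\qquad A_1=8^{\theta_0},\qquad A_{n+1}=4^{\theta_n}A_n^2.$$
Choose integers $a_n\in(A_n,2A_n]$ independently and uniformly, and let $\lambda$ be the law of
$$x=\rho+\sum_{n\ge1}1/a_n.$$
We have $1/a_n<\sum_{i\ge n}1/a_i<1/(a_n-1)$, so the $a_n$ are the greedy denominators of $x-\rho$.

Fixing $a_1,\dots,a_{n+1}$ places $x$ in one of a family of disjoint intervals. Each has length at least $1/(4A_{n+1}^2)$ and mass $1/(A_1\cdots A_{n+1})$. Hence every interval $I$ with $|I|\ge A_{n+1}^{-2}$ satisfies
$$\lambda(I)\le6P_n|I|,\qquad P_n:=\frac{A_{n+1}}{A_1\cdots A_n}=A_14^{\theta_1+\dots+\theta_n}.\tag{6.1}$$
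Here $\log P_n\ll Kn^3$, whereas $\log A_n\asymp K2^n$. Choosing $n$ with $A_{n+1}^{-2}\le|I|<A_n^{-2}$ gives $\lambda(I)\ll_{s,K}|I|^s$ for every $s<1$. By the mass distribution principle [6], every set of positive $\lambda$-measure has Hausdorff dimension one.

**Removing accidental approximations.** For $n\ge1$, consider the tuples $(b_1,\dots,b_h,m_1,\dots,m_n)$ with
$$b_i\le2(h+n)/c,\qquad m_i\le4(h+n)A_i.\tag{6.2}$$
For each of them, with sum $\sigma$, exclude those $x$ for which
$$0<x-\sigma<\frac{2^{-\theta_n/10}}{P_nm_1\cdots m_n}.\tag{6.3}$$
For large $K$ these intervals have length at least $A_{n+1}^{-2}$. By (6.1), summing $1/(m_1\cdots m_n)$ over the range (6.2), their total measure is at most
$$\sum_{n\ge1}2^{-\theta_n/10+O(n^2+n\log K)}\le\frac12.$$
Fix an $x$ that has not been excluded.

**Optimality.** Call a tuple of length $h+n$ *standard* if its $h$th partial sum is $\rho$ and its remaining entries are $a_1,\dots,a_n$. Standard tuples exist when $K$ is large. For any tuple of length $h+n$ with sum less than $x$, put
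$$d_i=\log_2(2A_{i+1}r_{h+i})\qquad(0\le i\le n).$$
Standard tuples have $0<d_n<1$. We prove by induction on $n\ge0$ that every other tuple has $d_n\ge\theta_n$.

Let $j$ be least such that the initial segment of length $h+j$ is not standard. If $j=0$, then $r_h\ge c$. If $j\ge1$, then $m_j>a_j$, and so
$$r_{h+j}\ge\frac1{a_j}-\frac1{a_j+1}\ge\frac1{6A_j^2}.$$
In either case $d_j\ge2\theta_j-2$. This settles the case $j=n$.

Suppose $j<n$. By induction, $d_i>0$ for all $i<n$. If $r_{h+n}>r_{h+n-1}/2$, then $r_{h+n}>1/(4A_n)$, which gives $d_n\ge\theta_n$.

Otherwise (2.2) applies. The remainders of orders below $h$ are at least $c$, so we obtain (6.2), and more precisely $m_i\le4(h+n)A_i2^{-d_{i-1}}$. Since (6.3) fails,
$$d_n\ge\sum_{i<n}d_i-\frac{\theta_n}{10}-n\log_2(4(h+n))\ge\sum_{i<n}d_i-\frac{\theta_n}5.$$
The sum is at least $2\theta_{n-1}-2$ if $j=n-1$, and at least $\theta_{n-1}+\theta_{n-2}$ if $j\le n-2$. Both quantities exceed $6\theta_n/5$. This completes the induction.

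Thus the optimal tuples of length at least $h$ are exactly the standard ones, for a set of $x\in(\rho,\rho+1/A_1)$ of dimension one. Varying $\rho$ and taking $K$ large gives the first assertion. Taking $\rho=0$, so that $h=0$, gives the second. ∎

## 7. Proof of Theorem 4

Put $q_k=10^{k!}$, $\rho_k=\sum_{i\le k}7/q_i$ and $x=\lim\rho_k$. Then $7/q_{k+1}<x-\rho_k<8/q_{k+1}$. The identity $7/q=1/(q/5)+1/(q/2)$ shows that $\rho_k\in S_{2k}$.

Suppose that an increasing sequence $(m_i)$ has partial sums $\sigma_n=R_n(x)$ for all large $n$. By (2.3), $m_{n+1}=\lfloor T_n\rfloor+1$ for large $n$. Hence $m_{n+1}E_{n+1}\le E_n$. Writing $Q_n=m_1\cdots m_n$, we get $Q_nE_n\le C$ for a constant $C$.

Let $c_k$ be the number of $\sigma_n$ in $(\rho_{k-1},\rho_k]$. Since $\sigma_{2k}\ge\rho_k$ for large $k$,
$$c_1+\dots+c_k\le2k.\tag{7.1}$$
Call $k$ a *hit* if $\rho_k$ is one of the $\sigma_n$, and a *miss* otherwise. Let $k$ be large.

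*If $k-1$ and $k$ are hits, then $c_k\ge3$.* Put $q=q_k$. Since $q\equiv1\pmod7$, the denominator following $\rho_{k-1}$ is $(q+6)/7$. The remaining distance to $\rho_k$ is $42/(q(q+6))$. This is not a unit fraction, because $3\nmid q(q+6)$. So at least two more terms are needed.

*If $k$ is a miss, then $c_k\ge5$.* Whenever $n$ is large and $Q_n<q_k^k/8$, we have
$$|\rho_k-\sigma_n|\ge\frac1{q_kQ_n}>\frac8{q_{k+1}}.$$
This forces $\sigma_n<\rho_k$ and $T_n<q_kQ_n$. Hence $Q_{n+1}\le q_kQ_n^2$. Start from the last $n$ with $Q_n\le Cq_k$. The next five indices then satisfy
$$Cq_k<Q_n\le(Cq_k^2)^{32}<q_k^k/8.$$
For each of them $E_n<1/q_k$, and so $\rho_{k-1}<\sigma_n<\rho_k$.

A hit that follows a miss has $c_k\ge1$, and we pair it with that miss. Altogether $c_1+\dots+c_k\ge3k-O(1)$, contradicting (7.1). ∎
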